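\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathsf{AC^0}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\LExt}{\mathsf{LExt}}
\newcommand{\SumExt}{\mathsf{SumExt}}
\newcommand{\TwoExt}{\mathsf{2Ext}}
\newcommand{\BFExt}{\mathsf{BFExt}}
\newcommand{\Res}{\mathsf{Res}}
\newcommand{\Samp}{\mathsf{Samp}}
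\newcommand{\Cond}{\mathsf{Cond}}
\newcommand{\Reduce}{\mathsf{Reduce}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two-Source and Sumset Extractors in Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldreich, Viola and Wigderson \cite{GVW15} showed that $\ac$ circuits can extract randomness from a constant number of independent sources of constant entropy rate, and left the case of two sources open. We construct explicit $\ac$ extractors for two independent sources, for affine sources, and more generally for the sum of two independent sources. For any constants $a$ and $b$, they work for min-entropy $k=n/\log^a n$, extract a $1-o(1)$ fraction of the min-entropy, and have error $2^{-\log^b n}$. No $\ac$ circuit can handle entropy $n/\log^{\omega(1)} n$ or reach error $2^{-\log^{\omega(1)} n}$. The depth is $a+O_b(1)$, which is optimal up to the additive constant.

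Our construction is based on Li's method \cite{Li15} of applying a resilient function to many blocks and taking parities of the results. We reduce a sumset source to a bit-fixing source whose bad bits are \emph{constants}. On such a source, Li's method has negligible error.
\end{abstract}

\section{Introduction}

A randomness extractor turns a weak random source into nearly uniform bits. There are two basic questions about extractors: which sources allow extraction, and how much computation it takes. This paper studies the second question for deterministic extractors. The model is $\ac$, the class of polynomial-size, constant-depth circuits with unbounded fan-in AND and OR gates and with NOT gates.

\begin{definition}
A random variable $X$ on $\zo^n$ has \emph{min-entropy} at least $k$ if $\Pr[X=x]\le 2^{-k}$ for every $x$. We then call $X$ an \emph{$(n,k)$-source}, and we call $k/n$ its \emph{rate}.
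\end{definition}

No single function extracts from all $(n,n-1)$-sources. One remedy is to supply a short uniform seed.

\begin{definition}
A function $\Ext:\zo^n\times\zo^d\to\zo^M$ is a \emph{strong $(k,\eps)$-extractor} if $(\Ext(X,Y),Y)$ is $\eps$-close to uniform whenever $X$ is an $(n,k)$-source and $Y$ is uniform and independent of $X$. It is \emph{linear} if $\Ext(\cdot,y)$ is $\F_2$-linear for every $y$.
\end{definition}

The other remedy is to assume that the source has structure. The best studied examples are a pair of independent sources, and an \emph{affine source}, which is uniform on an affine subspace of $\F_2^n$. Chattopadhyay and Li \cite{CL16} introduced a class that contains both.

\begin{definition}
An \emph{$(n,k)$-sumset source} is a random variable $A+B$ on $\F_2^n$, where $A$ and $B$ are independent $(n,k)$-sources.
\end{definition}

Indeed, a pair of independent sources $(X,Y)$ equals $(X,0)+(0,Y)$. An affine source is unchanged by adding a uniform element of its linear part.

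In polynomial time, a great deal is known about these sources. After the two-source extractors of Chor and Goldreich \cite{CG88} and Bourgain \cite{Bou05}, Chattopadhyay and Zuckerman \cite{CZ19} reached polylogarithmic entropy, and Li \cite{Li15} increased their output length. Chattopadhyay and Liao \cite{CL22} extended these results to sumset sources, and Li \cite{Li23} lowered the entropy to $O(\log n)$ for constant error. Recently, Li \cite{Li26} and Lewko \cite{Lew26} obtained two-source extractors with exponentially small error for every constant rate. None of these functions is in $\ac$, because $\ac$ extractors need entropy $n/\polylog(n)$ and have error at least $2^{-\polylog(n)}$ (see Proposition~\ref{prop:lower}).

Extraction in $\ac$ was studied by Viola \cite{Vio05} and then by Goldreich, Viola and Wigderson \cite{GVW15}. In the seeded case, the two limits above were matched by Cheng and Li \cite{CL18}, and Cheng and Wu \cite{CW24} obtained the optimal seed length. Much less is known without a seed. The results of \cite{GVW15} cover $\poly(1/\delta)$ independent sources of any constant rate $\delta$, and four sources of rate $0.99$. For two sources they need rate $1-o(1)$. Oblivious bit-fixing sources of rate $1/\polylog(n)$ are handled in \cite{GVW15,CL18}. The known constant-depth affine extractors use parity gates of large fan-in \cite{CT15,HIV21}. To our knowledge, no $\ac$ extractor was known for two sources, or for affine sources, of any constant rate below $1$.

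We show that $\ac$ extracts from all of these sources, at every entropy and error that the lower bounds permit. A circuit is \emph{explicit} if it can be constructed in time $\poly(n)$.

\begin{theorem}[Main theorem]\label{thm:main}
For every integer $b\ge1$ there is a constant $c$ such that the following holds for every integer $a\ge 0$, all sufficiently large $n$, and every integer $k$ with $n/\log^a n\le k\le n$. There is an explicit circuit of size $\poly(n)$ and depth $a+c$ computing a function $\SumExt:\zo^n\to\zo^M$ such that every $(n,k)$-sumset source $X$ satisfies
\[
|\SumExt(X)-U_M|\le\eps,
\]
where $M=\lfloor(1-\log^{-b}n)k\rfloor$ and $\eps=2^{-\log^b n}$.
\end{theorem}

In particular, $\SumExt$ is an extractor for affine sources of dimension $k$. Depth at least $a+1$ is necessary for $k=n/\log^a n$, even for one output bit and error $0.49$. For two independent sources we extract almost all the entropy of both.

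\begin{theorem}\label{thm:two}
With the parameters of Theorem~\ref{thm:main}, there is an explicit circuit of size $\poly(n)$ and depth $a+c$ computing $\TwoExt:\zo^n\times\zo^n\to\zo^{2M}$ such that any two independent $(n,k)$-sources $X,Y$ satisfy
\[
|\TwoExt(X,Y)-U_{2M}|\le\eps .
\]
\end{theorem}

It follows that $\ac$ contains functions that are almost maximally hard on average in two other models.

\begin{corollary}\label{cor:hard}
For all constants $a,b$ there is an explicit $f:\zo^n\to\zo$ in $\ac$ such that each of the following agrees with $f$ on at most a $\frac12+2^{-\log^b n}$ fraction of the inputs.
\begin{enumerate}
\item Any read-once branching program of size at most $2^{n-n/\log^a n}$.
\item Any two-party protocol that communicates at most $n/2-n/\log^a n$ bits, under any partition of the variables into two halves.
\end{enumerate}
\end{corollary}

The best previous bound that we know for an $\ac$ function against read-once branching programs is $2^{(1-\delta)n}$ for constant $\delta>0$, due to Li and Zhong \cite{LZ24}.

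\subsection{Bit-Fixing Sources with Limited Independence}

As in \cite{CZ19,Li15}, we pass through a source in which most bits are almost independent in small groups. One parameter $m$ will control everything. The \emph{bias} of a random bit $V$ is $|\E(-1)^V|$.

\begin{definition}\label{def:bf}
Let $Z$ consist of $m^2$ rows of $N$ bits each, and put $t=m^{22}$. We call $Z$ an \emph{$(N,m)$-bit-fixing source} if its positions can be divided into good and bad ones so that
\begin{enumerate}
\item each row has at most $N/m^5$ bad positions, and
\item the parity of any nonempty set of at most $t$ good positions has bias at most $2^{-t^2}$.
\end{enumerate}
The bad bits may depend on the good bits in any way. If all bad bits are constants, we call $Z$ \emph{oblivious}.
\end{definition}

The reductions in \cite{CZ19,CL22} give non-oblivious sources, from which one cannot extract with negligible error \cite{KKL88}. Our main step, Theorem~\ref{thm:reduce}, is an $\ac$ map that sends every sumset source of rate $1/\polylog(n)$ close to a convex combination of \emph{oblivious} sources. Table~\ref{table} compares our results with earlier extractors in $\ac$.

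\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|c|}
\hline
Construction & Source & Min-entropy & Seed\\ \hline
\cite{GVW15,CL18,CW24} & one general source & $n/\polylog(n)$ & yes\\ \hline
\cite{GVW15,CL18} & oblivious bit-fixing & $n/\polylog(n)$ & no\\ \hline
\cite{GVW15} & $\poly(1/\delta)$ independent sources & $\delta n$, constant $\delta$ & no\\ \hline
\cite{GVW15} & 4 independent sources & $0.99n$ & no\\ \hline
\cite{GVW15} & 2 independent sources & $(1-o(1))n$ & no\\ \hline
This work & 2 independent sources & $n/\polylog(n)$ & no\\ \hline
This work & affine, sumset & $n/\polylog(n)$ & no\\ \hline
\end{tabular}
\caption{\textbf{Extractors computable in $\ac$.}}
\label{table}
\end{table}

\subsection{Overview of the Constructions and Techniques}

We start from Li's extractor for non-oblivious bit-fixing sources \cite{Li15}. It applies a resilient function in $\ac$ to many disjoint pieces of the source, and outputs parities of the results. If the good bits were uniform and the bad bits were constant, the results would be independent, so the parities would have exponentially small bias. The relevant tests are constant-depth circuits, so by Braverman's theorem limited independence of the good bits is enough. Li then pays $n^{-\Omega(1)}$ for the event that the bad bits change some result.

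We use this construction twice. On an oblivious source the last error term is absent, and we get an extractor with error $2^{-\polylog(n)}$. On a non-oblivious source, the same analysis shows that no output has more than four times its fair probability. This gives a condenser $\Cond$ for sumset sources, whose output can serve as a seed at negligible cost in error.

It remains to produce an oblivious source from $X=A+B$. We cover the coordinates by blocks $T_g$, each of length $n^{1-\Omega(1)}$. From each block we compute a short seed $S_g=\Cond(X_{T_g})$. Each seed then selects a few parities of the \emph{whole} input. Suppose that $A$ and $B$ both have entropy in $T_g$. Then $S_g$ is a good seed, and $A$ keeps most of its entropy even after polylogarithmically many blocks are revealed. A correlation breaker makes the parities from such blocks almost $t$-wise independent.

Suppose instead that $A$, say, takes some value on $T_g$ with noticeable probability. In the analysis we condition on this value. Now $S_g$ depends on $B$ alone, so we can condition on $S_g$ too. The selected parities are then linear, and we condition on their values on $A$ and on $B$. The summands are still independent, and the bits from block $g$ have become constants. This costs much less entropy than the length of a block, so we can repeat it until every remaining block has entropy on both sides.

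Finally, the correlation breaker must have constant depth, whereas the usual constructions \cite{Li13,Coh15,CGL16} need a growing number of rounds of alternating extraction. We compose a constant number of linear extractors whose output lengths depend on a label. A long output stays random when much shorter ones are revealed. Since $\ac$ extractors can output $n^{\Omega(1)}$ bits, each stage has room for $\sqrt{\log n}$ well-separated lengths. A constant number of stages then separates $\polylog(n)$ labels, and a Reed--Solomon code extends this to $\poly(n)$ labels.

Several ingredients have close precedents. Cheng and Li \cite{CL18} used parities of resilient functions for oblivious bit-fixing sources with fully independent good bits. Ben-Aroya, Cohen, Doron and Ta-Shma \cite{BCDT19} obtained a two-source condenser with small entropy gap from resilient functions. Our sampling of seeds from a sumset source follows Chattopadhyay and Liao \cite{CL22}. The conditioning process resembles the density-restoring partitions of \cite{GLMWZ16,GPW17}. Strings of increasing lengths are used to break correlations in \cite{BKSSW05,Li13,Coh15}. The seeded extractors follow \cite{Tre01,RRV02,Vio05}, and the output is lengthened as in \cite{GRS06,Sha08}.

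\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:ext} contains the constructions and proves Theorems~\ref{thm:main} and~\ref{thm:two}. Section~\ref{sec:opt} recalls the matching lower bounds and proves Corollary~\ref{cor:hard}. Section~\ref{sec:conc} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and vectors are added over $\F_2$. We write $U_M$ for the uniform distribution on $\zo^M$, and $x_T$ for the restriction of $x$ to the coordinates in $T$.

Throughout, $a\ge0$ is the constant in the entropy rate. \emph{Constants hidden in $O(\cdot)$ and exponents hidden in $\polylog(n)$ never depend on $a$.} They may depend on the other constants in a statement. We always assume that $n$ is sufficiently large. This threshold, and the exponent of the circuit size, may depend on $a$.

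\subsection{Probability distributions}

We write $|V-W|$ for the statistical distance between $V$ and $W$. For a random variable $W$ on $\F_2^\nu$ and a vector $v$, let $\widehat W(v)=\E(-1)^{\ip Wv}$. For integer $k$, every $(n,k)$-source is a convex combination of uniform distributions on sets of size $2^k$. We often use the following standard fact.

\begin{fact}\label{fact:chain}
Suppose that $W$ has min-entropy at least $k$ and that $H$ takes at most $2^r$ values. With probability at least $1-2^{-s}$ over the value $h$ of $H$, the variable $(W\mid H=h)$ has min-entropy at least $k-r-s$.
\end{fact}

\subsection{Circuits and influence}

For an integer $e\ge1$, the parity of $\log^e n$ bits has an explicit circuit of size $\poly(n)$ and depth $e+1$. The next definition isolates the only part of our circuits whose depth grows with $a$.

\begin{definition}
A function $F(x,y)$ is \emph{shallow} if it has an explicit circuit of size $\poly(n)$ of the following form. The bottom layer consists of parity gates, each reading at most $\log^{a+O(1)}n$ bits of $x$. Above it are $O(1)$ layers of AND, OR and NOT gates, which read the parity gates and $y$. The argument $y$ may be absent.
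\end{definition}

A shallow function has an explicit $\ac$ circuit of depth $a+O(1)$. A function stays shallow if we substitute a shallow function of $x$ for $y$. Feeding $y$ and the outputs of shallow functions into an explicit circuit of depth $O(1)$ also gives a shallow function.

The \emph{influence} of a set $Q$ of variables on a Boolean function is the probability that the function is not constant after the other variables are set uniformly at random.

\subsection{Prerequisites from previous work}

\begin{theorem}[\cite{Mek17}]\label{thm:meka}
There is a constant $c_1$ such that for all large $N$ there is an explicit monotone circuit $\Res:\zo^N\to\zo$ of depth $3$ and size $\poly(N)$ with the following properties. First, $|\Pr[\Res(U_N)=1]-1/2|\le1/10$. Second, every set of $q$ variables has influence at most $c_1q(\log^2N)/N$.
\end{theorem}

\begin{theorem}[\cite{Bra10,Tal17}]\label{thm:brav}
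Every $t$-wise independent distribution fools circuits of depth $d$ and size $s$ with error $\eps$, for some $t=O(\log(s/\eps))^{3d+3}$.
\end{theorem}

\begin{theorem}[\cite{AGM03}]\label{thm:agm}
If every nonempty parity of at most $t$ bits of a distribution on $\zo^r$ has bias at most $\beta$, then the distribution is $(2r)^t\beta$-close to a $t$-wise independent one.
\end{theorem}

\begin{theorem}[\cite{AGHP92}]\label{thm:aghp}
For all $L$ and $\delta>0$, one can efficiently sample $\xi\in\F_2^L$ from $O(\log(L/\delta))$ random bits so that $\ip\xi z$ has bias at most $\delta$ for every $z\ne0$.
\end{theorem}

\begin{theorem}[Weak designs, \cite{RRV02}]\label{thm:rrv}
For all $d_1,M$ and $\rho>1$, let $d=\lceil d_1/\ln\rho\rceil d_1$. In time $\poly(M,d)$ one can find sets $J_1,\dots,J_M\subseteq[d]$ of size $d_1$ such that $\sum_{j<i}2^{|J_i\cap J_j|}\le\rho M$ for every $i$.
\end{theorem}

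\begin{theorem}[\cite{BR94}]\label{thm:br}
Let $\ell\ge4$ be even, and let $V$ be a sum of $\ell$-wise independent $[0,1]$-valued variables, with $\E V=\mu$. Then $\Pr[|V-\mu|\ge\lambda]\le 8\big((\ell\mu+\ell^2)/\lambda^2\big)^{\ell/2}$ for every $\lambda>0$.
\end{theorem}

\section{The Constructions of Extractors}\label{sec:ext}

\subsection{Parities of resilient functions}

The following is the construction of \cite{Li15}, with $\Res$ as the resilient function. The rate of the code does not matter to us, so we use a direct sum of repetition codes.

\begin{algo}[$\BFExt(z)$]\label{alg:bf}
The input consists of rows $z_{i,j}\in\zo^N$ for $i,j\in[m]$.
\begin{enumerate}
\item Compute $\Res(z_{i,j})$ for every row.
\item Output the $m$ bits $\bigoplus_{j=1}^m\Res(z_{i,j})$, for $i\in[m]$.
\end{enumerate}
\end{algo}

When $N\le\poly(n)$ and $m\le\polylog(n)$, this is an explicit circuit of depth $O(1)$.

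\begin{lemma}\label{lem:bf}
Let $N$ be sufficiently large, let $m\ge\log N$, and let $Z$ be an $(N,m)$-bit-fixing source.
\begin{enumerate}
\item For every $s\in\zo^m$, we have $\Pr[\BFExt(Z)=s]\le4\cdot2^{-m}$.
\item If $Z$ is oblivious, then $|\BFExt(Z)-U_m|\le2^{-m/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=m^{22}$. By Theorem~\ref{thm:agm}, the good bits are within $(2m^2N)^t2^{-t^2}\le2^{-2m}$ of a $t$-wise independent distribution. By Theorem~\ref{thm:brav}, independence $O(m^{21})\le t$ fools circuits of depth $6$ and size $2^{O(m)}$ with error $2^{-2m}$. So the good bits fool such circuits with error $2^{1-2m}$.

The bad positions of a row have influence at most $\zeta=c_1(\log^2N)/m^5\le1/(4m^2)$. Suppose for now that the good bits are uniform and the bad bits are any constants. Then the bits $\Res(z_{i,j})$ are independent, and each has bias at most $1/5+2\zeta\le1/2$. Hence the output bits are independent, and each has bias at most $2^{-m}$.

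For part 2, consider the event $\BFExt(Z)=s$. Writing each parity as a DNF expresses it as a circuit of depth at most $6$ and size $2^{O(m)}$ in the good bits. Its probability therefore differs by at most $2^{1-2m}$ from its probability under uniform good bits. Summing over $s$ gives
\[
|\BFExt(Z)-U_m|\le m2^{-m-1}+2^{-m}\le2^{-m/2}.
\]

For part 1, let $Z^0$ and $Z^1$ be obtained by setting all bad bits to $0$ and to $1$. By monotonicity, $\Res(Z_{i,j})$ lies between $\Res(Z^0_{i,j})$ and $\Res(Z^1_{i,j})$. So $\BFExt(Z)=s$ implies the event
\[
\bigwedge_{i=1}^m\Big(\Big[\bigoplus_{j}\Res(Z^0_{i,j})=s_i\Big]\ \vee\ \bigvee_j\big[\Res(Z^0_{i,j})=0\wedge\Res(Z^1_{i,j})=1\big]\Big).
\]
This too is a circuit of depth $6$ and size $2^{O(m)}$ in the good bits. Under uniform good bits its $m$ clauses are independent, and each has probability at most $\frac12+2^{-m-1}+m\zeta\le\frac12(1+\frac1m)$. Thus $\Pr[\BFExt(Z)=s]\le e\,2^{-m}+2^{1-2m}\le4\cdot2^{-m}$.
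\end{proof}

\subsection{Linear seeded extractors}

We need extractors that are both linear and shallow. Trevisan's construction \cite{Tre01,RRV02} has both properties when it is applied to sparse parities.

\begin{lemma}\label{lem:lext}
There is an absolute constant $c_0\ge1$ such that the following holds for every constant $c\ge1$. Let $n^{1/10}\le\nu\le4n$ and $\nu/\log^{a+c}n\le k\le\nu$. There is a shallow linear strong $(k,\eps)$-extractor $\zo^\nu\times\zo^d\to\zo^M$ for each of the following choices.
\begin{enumerate}
\item Any $M\le(1-\log^{-c}n)k$, with $\eps=2^{-\log^cn}$ and $d=\polylog(n)$. Here $d$ depends only on $n$ and $c$.
\item Any $M\le\log^cn$, with $\eps=\log^{-c}n$ and $d=\lceil c_0\log n\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\log^{-c}n$, $k_1=\theta k/4$ and $\eta=\log^{-(a+2c+1)}n$. For large $n$, a Hamming ball of radius $\eta\nu$ in $\zo^\nu$ has at most $2^{k_1/2}$ points.

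We first extract one bit. Let $1/\polylog(n)\le\delta\le1/4$ and $L=\lceil2/(\eta\delta)\rceil$, so that $L\le\log^{a+O(1)}n$. Choose pairwise independent uniform positions $\pi_1,\dots,\pi_L\in[2^{\lceil\log\nu\rceil}]$, and choose $\xi\in\F_2^L$ as in Theorem~\ref{thm:aghp}. This takes at most $3\log n$ random bits. The resulting \emph{mask} is $\sum_i\xi_ie_{\pi_i}\in\F_2^\nu$, where $e_\pi$ is the $\pi$-th unit vector, and is zero if $\pi>\nu$.

Let $z$ have weight more than $\eta\nu$. By Chebyshev's inequality, all the positions miss the support of $z$ with probability at most $2/(\eta L)\le\delta$. Hence the inner product of $z$ with a random mask has bias at most $2\delta$. Let $v$ be the sum of $r$ independent masks, and let $W,W'$ be independent copies of a $(\nu,k_1)$-source. Then
\[
\E_v\widehat W(v)^2=\E_{W,W'}\E_v(-1)^{\ip{W+W'}v}\le(2\delta)^r+2^{-k_1/2}=:\eps_1^2 .
\]
So $\ip xv$ is a strong $(k_1,\eps_1)$-extractor with seed length $d_1\le3r\log n$.

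Now take the sets $J_i$ of Theorem~\ref{thm:rrv}, with $\rho$ chosen so that $\rho M\le k-2k_1$. Let the $i$-th output bit be the one-bit extractor with seed $y_{J_i}$. Fix $i$ and the seed bits outside $J_i$. As functions of $y_{J_i}$, the earlier output bits are described by truth tables of total length at most $\rho M$. These tables depend only on the source. By Fact~\ref{fact:chain}, the source has min-entropy at least $k_1$ given the tables, except with probability $2^{-k_1}$. A hybrid argument now bounds the error by $M(\eps_1+2^{-k_1})$.

For part 1, take $\delta=1/4$, $r=\lceil10\log^cn\rceil$ and $\rho=1+\theta/2$. For part 2, take $\delta=\log^{-5c}n$, $r=1$ and $\rho=n^{1/20}$. In both cases $\rho M\le k-2k_1$, and the error is as claimed. Theorem~\ref{thm:rrv} gives the stated seed lengths after padding with unused bits.

There are only $\poly(n)$ masks, and each has weight at most $L$. The bottom layer computes the inner product of $x$ with every mask. Each output bit is the parity of $r$ of these values, each selected by at most $3\log n$ seed bits. So the extractor is shallow.
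\end{proof}

\subsection{A correlation breaker of constant depth}

Our correlation breaker assigns a vector $v(y,\alpha)\in\F_2^\nu$ to each seed $y$ and label $\alpha$, and outputs $\ip x{v(y,\alpha)}$. For a source $W$ and a bound $t$, define
\[
\beta_W(y,\alpha)=\max\Big|\widehat W\Big(v(y,\alpha)+\sum_{j=1}^{s}v(y_j,\alpha_j)\Big)\Big| ,
\]
where the maximum is over $0\le s\le t$, all seeds $y_j$, and all labels $\alpha_j\ne\alpha$.

\begin{lemma}\label{lem:cb}
Let $c\ge1$ be a constant. Let $n^{1/2}\le\nu\le4n$, $k\ge\nu/\log^{a+c}n$, $2\le\Lambda\le n^c$ and $1\le t\le\log^cn$. There are $d=\polylog(n)$ and $v:\zo^d\times[\Lambda]\to\F_2^\nu$ such that, for every label $\alpha$,
\begin{enumerate}
\item the function $(x,y)\mapsto\ip x{v(y,\alpha)}$ is shallow, and
\item every $(\nu,k)$-source $W$ satisfies $\E_{y\sim U_d}\beta_W(y,\alpha)\le2^{-\log^cn}$.
\end{enumerate}
\end{lemma}

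We first describe the construction. Fix a prime $q$ with $t\log\Lambda<q\le\polylog(n)$, and put $t'=(t+1)q$. We call the elements of $\F_q^2$ \emph{tags}.

Let $C=\lceil\sqrt{\log n}\rceil$, and choose an even $R=O(1)$ with $C^{R/2}\ge q^2$. Give the tags distinct vectors $(\lambda_1,\dots,\lambda_{R/2})\in[C]^{R/2}$, and extend each vector by $\lambda_{R/2+i}=C+1-\lambda_i$. Then
\begin{equation}\label{eq:antichain}
\text{for any tags }\omega\ne\omega'\text{ there is }i\le R\text{ with }\lambda_i(\omega')<\lambda_i(\omega).
\end{equation}
Put $L=\lceil n^{1/10}\rceil$ and $\tau=4t'$, and define the lengths
\[
L_i(\omega)=L\,\tau^{(R-i)C+\lambda_i(\omega)}\quad(1\le i\le R),\qquad L_{R+1}(\omega)=1 .
\]
Since $\tau^{RC}=n^{o(1)}$, we have $L_1(\omega)\le k/2$. We also have $L_i(\omega)\le L_{i-1}(\omega)/4$ for $i\ge2$.

Choose $\eps'=2^{-\polylog(n)}$ so that $q(q^2+1)^{t'}2^{R+3}\eps'\le2^{-\log^cn}$. For $i=1,\dots,R+1$ in turn, Lemma~\ref{lem:lext}(1) gives linear extractors $E_{i,\omega}$ with output length $L_i(\omega)$, a common seed length $d_i$, and error
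\[
\eps_i=\eps'\cdot2^{-(t'+1)(d_1+\dots+d_{i-1})} .
\]
The extractor $E_{1,\omega}$ is for $(\nu,k)$-sources. For $i\ge2$, the extractor $E_{i,\omega}$ is for sources of length $L_{i-1}(\omega)$ and rate $1/2$. It comes from the lemma with $a=0$, so it has depth $O(1)$. As $R=O(1)$, the total seed length $d=d_1+\dots+d_{R+1}$ is $\polylog(n)$.

Finally, give the labels distinct polynomials $P_\alpha$ over $\F_q$ of degree at most $\log\Lambda$, as in the superimposed codes of \cite{KS64}.

\begin{algo}[The correlation breaker]
The input is $x\in\zo^\nu$, a seed $y=(y^1,\dots,y^{R+1})$ with $|y^i|=d_i$, and a label $\alpha$.
\begin{enumerate}
\item For a tag $\omega$, set $w^0=x$ and $w^i=E_{i,\omega}(w^{i-1},y^i)$ for $i=1,\dots,R+1$. The bit $w^{R+1}$ is linear in $x$. Write it as $\ip x{v_0(y,\omega)}$.
\item Output $\ip x{v(y,\alpha)}$, where $v(y,\alpha)=\sum_{z\in\F_q}v_0\big(y,(z,P_\alpha(z))\big)$.
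\end{enumerate}
\end{algo}

\begin{claim}\label{clm:tags}
Let $W$ be a $(\nu,k)$-source. Let $s\le t'$, and let $\omega_1,\dots,\omega_s$ be tags different from a tag $\omega_0$. Let $Y_0$ be a uniform seed independent of $W$, and let $Y_1,\dots,Y_s$ be functions of $Y_0$. Then
\[
\E_{Y_0}\Big|\widehat W\Big(\sum_{j=0}^sv_0(Y_j,\omega_j)\Big)\Big|\le2^{R+3}\eps' .
\]
\end{claim}

\begin{proof}
Let $w_j^i$ be the strings computed from $W$, $Y_j$ and $\omega_j$. For $i\le R$, let $H_i$ be the list of those $w_j^i$ for which $\lambda_i(\omega_j)<\lambda_i(\omega_0)$. Its total length is at most $t'L_i(\omega_0)/\tau=L_i(\omega_0)/4$. Write $H_{<i}=(H_1,\dots,H_{i-1})$, and define
\[
\Delta_i=\big|(w_0^i,H_{<i},Y_0)-(U,H_{<i},Y_0)\big| ,
\]
where $U$ is an independent uniform string of length $L_i(\omega_0)$. We have $\Delta_1\le\eps'$. We show that $\Delta_i\le2\Delta_{i-1}+2\eps'$ for $2\le i\le R+1$.

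Fix the value $\mathbf y$ of the first $i-1$ pieces of all the seeds $Y_0,\dots,Y_s$. Then $(w_0^{i-1},H_{<i})$ is a function of $W$ alone. Let $\delta(\mathbf y)$ be the distance between $(w_0^{i-1},H_{<i-1})$ and $(U,H_{<i-1})$ under this fixing. The average of $\delta(\mathbf y)$ is $\Delta_{i-1}$.

The pair $(w_0^{i-1},H_{<i})$ is therefore $\delta(\mathbf y)$-close to a pair $(\tilde w,\tilde H_{<i})$ in which $\tilde w$ is uniform given $\tilde H_{<i-1}$. The remaining component $\tilde H_{i-1}$ has at most a quarter of the length of $\tilde w$. By Fact~\ref{fact:chain}, $(\tilde w\mid\tilde H_{<i}=h)$ has rate at least $1/2$, except with probability $2^{-L/4}$ over $h$.

For $z\in\zo^{d_i}$, let $\phi_{\mathbf y}(z)$ be the average over $h$ of the distance of $E_{i,\omega_0}((\tilde w\mid h),z)$ from uniform, where the exceptional $h$ contribute $0$. Since the extractor is strong, $\E_z\phi_{\mathbf y}(z)\le\eps_i$. Given $\mathbf y$ and $Y_0^i=z$, the triangle inequality gives
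\[
\big|(w_0^i,H_{<i})-(U,H_{<i})\big|\le2\delta(\mathbf y)+2^{-L/4}+\phi_{\mathbf y}(z).
\]
The piece $Y_0^i$ need not be uniform given $\mathbf y$. However, each pair $(\mathbf y,z)$ has probability at most $2^{-d_i}$, and there are at most $\eps'/\eps_i$ values of $\mathbf y$. So the last term has average at most $\sum_{\mathbf y}\E_z\phi_{\mathbf y}(z)\le\eps'$. Since $2^{-L/4}\le\eps'$, the recurrence follows. It gives $\Delta_{R+1}\le3\cdot2^R\eps'$.

By \eqref{eq:antichain}, for each $j\ge1$ some string $w_j^i$ appears in $H_{<R+1}$. Hence $w_j^{R+1}$ is determined by $H_{<R+1}$ and $Y_0$. The expected bias of $\bigoplus_{j=0}^sw_j^{R+1}$ given $Y_0$ is thus at most $2\Delta_{R+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cb}]
Each bit $\ip x{v_0(y,\omega)}$ is a shallow function followed by a circuit of depth $O(1)$. The output is a parity of $q\le\polylog(n)$ such bits, so it is shallow.

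Define $\beta^0_W(y,\omega)$ in the same way as $\beta_W$, using $v_0$, tags, and the bound $t'$. There are at most $(q^2+1)^{t'}$ lists of tags in this maximum. For each list, the maximizing seeds are functions of $y$. So Claim~\ref{clm:tags} gives $\E_y\beta^0_W(y,\omega)\le(q^2+1)^{t'}2^{R+3}\eps'$.

Now take labels $\alpha_1,\dots,\alpha_s\ne\alpha$ with $s\le t$. Each $P_{\alpha_j}$ agrees with $P_\alpha$ on at most $\log\Lambda$ points, so there is a point $z$ where they all differ from $P_\alpha$. The vector $v(y,\alpha)+\sum_jv(y_j,\alpha_j)$ is then $v_0(y,(z,P_\alpha(z)))$ plus at most $t'$ terms with other tags. Therefore
\[
\beta_W(y,\alpha)\le\sum_{z\in\F_q}\beta^0_W\big(y,(z,P_\alpha(z))\big).
\]
Averaging over $y$ and using the choice of $\eps'$ completes the proof.
\end{proof}

\subsection{A condenser for sumset sources}

Our first use of $\BFExt$ produces seeds.

\begin{lemma}\label{lem:cond}
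Let $c\ge1$ be a constant. Let $n^{1/2}\le\nu\le4n$, $\kappa\ge\nu/\log^{a+c}n$ and $\lceil c_0\log n\rceil\le\sigma\le\log^cn$. There is a shallow function $\Cond:\zo^\nu\to\zo^\sigma$ with the following property. If $A$ and $B$ are independent $(\nu,\kappa)$-sources, then with probability at least $1-2^{-\kappa/2}$ over $u\sim A$,
\[
\Pr_B[\Cond(u+B)=s]\le4\cdot2^{-\sigma}\quad\text{for every }s .
\]
\end{lemma}

\begin{proof}
Put $N=2^{\lceil c_0\log n\rceil}$, $t=\sigma^{22}$ and $\eta=\sigma^{-5}/2$. The labels are the $\Lambda=\sigma^2N$ triples $\alpha=(i,j,\gamma)\in[\sigma]^2\times[N]$, and we write $\gamma_\alpha$ for the last entry of $\alpha$. Let
\[
\eps=\frac{\eta\,2^{-t^2}}{2t(\Lambda+1)^t}=2^{-\polylog(n)} .
\]
Take $v$ from Lemma~\ref{lem:cb} for entropy $\kappa/2$, bound $t$ and error $\eps$, and let $d$ be its seed length. By Lemma~\ref{lem:lext}(2), there is a linear $(\kappa/2,\eta)$-extractor $\Samp:\zo^\nu\times[N]\to\zo^d$. Define
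\[
Z_\alpha(x)=\ip x{v(\Samp(x,\gamma_\alpha),\alpha)},\qquad\Cond(x)=\BFExt(Z(x)),
\]
where row $(i,j)$ of $Z$ consists of the bits $Z_{(i,j,\gamma)}$. This function is shallow.

For a set $I$ of at most $t$ labels, let $G_I=(\Samp(B,\gamma_{\alpha}))_{\alpha\in I}$. For $\alpha\in I$ and $y\in\zo^d$, put
\[
\phi_{I,\alpha}(y)=\E_{G_I}\ \beta_{(B\mid G_I)}\big(y+\Samp(B,\gamma_\alpha),\alpha\big).
\]
Note that $G_I$ determines the shift $\Samp(B,\gamma_\alpha)$. Since $G_I$ has at most $td$ bits, Fact~\ref{fact:chain} and Lemma~\ref{lem:cb} give
\[
\E_y\phi_{I,\alpha}(y)\le\eps+2^{td-\kappa/2}\le2\eps .
\]
Let $\Bad$ be the set of $y$ such that $\phi_{I,\alpha}(y)>2^{-t^2}$ for some $I$ and $\alpha\in I$. By Markov's inequality and a union bound, $\Bad$ has density at most $\eta$. It depends only on the distribution of $B$.

Call $u$ \emph{exceptional} if $\Samp(u,\gamma)\in\Bad$ for more than $2\eta N$ values of $\gamma$. There are fewer than $2^{\kappa/2}$ exceptional strings, since otherwise the uniform distribution on them would contradict the extractor property of $\Samp$. So $A$ is exceptional with probability at most $2^{-\kappa/2}$.

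Fix a non-exceptional $u$, and call a label $\alpha$ good if $\Samp(u,\gamma_\alpha)\notin\Bad$. Each row has at most $N/\sigma^5$ bad labels. Let $I$ be a set of at most $t$ good labels, and let $\alpha\in I$. By linearity, fixing $G_I$ fixes all the seeds $\Samp(u+B,\gamma_{\alpha'})$ for $\alpha'\in I$. The parity $\bigoplus_{\alpha'\in I}Z_{\alpha'}(u+B)$ is then a constant plus a linear form in $B$ of the kind considered in the definition of $\beta$. So its bias is at most $\phi_{I,\alpha}(\Samp(u,\gamma_\alpha))\le2^{-t^2}$.

Thus $Z(u+B)$ is an $(N,\sigma)$-bit-fixing source, and Lemma~\ref{lem:bf}(1) applies.
\end{proof}

\subsection{Making the bad bits constant}

\begin{theorem}\label{thm:reduce}
Let $c\ge1$ be a constant, and let $k$ and $m$ be integers with $n/\log^an\le k\le n$ and $\log n\le m\le\log^cn$. There are $N\le n$, tending to infinity with $n$, and a shallow function $\Reduce:\zo^n\to\zo^{m^2N}$ with the following property. For every $(n,k)$-sumset source $X$, the distribution of $\Reduce(X)$ is $2^{-k/5}$-close to a convex combination of oblivious $(N,m)$-bit-fixing sources.
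\end{theorem}

We begin with the blocks. Let $\ell=2a+4$, and let $p$ be a prime between $n^{1/(2\ell)}$ and $2n^{1/(2\ell)}$. Pad the input with zeros to a length $n'\le2n$ that is divisible by $p^\ell$. Identify the coordinates with pairs $(P,h)$, where $P$ is a polynomial over $\F_p$ of degree less than $\ell$ and $h\in[n'/p^\ell]$. Put
\[
D=2m^5\lceil\log n\rceil,\qquad N=Dp,\qquad K=p\lceil\log n\rceil,\qquad\kappa=\lfloor k/(20K)\rfloor .
\]
For each $g=(z,z')\in\{0,\dots,D-1\}\times\F_p$, define the \emph{block} $T_g=\{(P,h):P(z)=z'\}$. There are $N$ blocks, each of size $\nu=n'/p\ge n^{1/2}$. Note that $2K=N/m^5$ and $\kappa\ge\nu/\log^{a+2}n$.

\begin{claim}\label{clm:cover}
Any $K$ distinct blocks cover all but fewer than $k/2$ coordinates.
\end{claim}

\begin{proof}
Consider the number of these blocks that contain a random coordinate. It is a sum of $\ell$-wise independent indicators, one for each $z$, with mean $\mu=K/p\ge\log n$. By Theorem~\ref{thm:br}, it is zero with probability at most $8(2\ell/\log n)^{a+2}$. For large $n$ this is less than $k/(2n')$.
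\end{proof}

Put $t=m^{22}$. Take $v$ from Lemma~\ref{lem:cb} for length $n'$, entropy $k/4$, label set $[m]^2\times[N]$, bound $t$ and error $2^{-t^2-3}$. Let $\sigma=\polylog(n)$ be its seed length, padded if necessary so that $\sigma\ge\lceil c_0\log n\rceil$. Take $\Cond:\zo^\nu\to\zo^\sigma$ from Lemma~\ref{lem:cond} for entropy $\kappa$.

\begin{algo}[$\Reduce(x)$]
The input is the padded string $x\in\zo^{n'}$.
\begin{enumerate}
\item For each block $g$, compute $S_g=\Cond(x_{T_g})$.
\item For $i,j\in[m]$ and each $g$, output $Z_{i,j,g}=\ip x{v(S_g,(i,j,g))}$ in position $g$ of row $(i,j)$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
The function $\Reduce$ is shallow by Lemmas~\ref{lem:cb} and~\ref{lem:cond}. By convexity, we may assume that $X=A+B$, where $A$ and $B$ are uniform on sets $\cA$ and $\cB$ of size $2^k$.

\medskip
\noindent\emph{The partition.} We split $\cA\times\cB$ recursively into rectangles. In each rectangle some blocks are marked \emph{dead} and the others are \emph{live}. Initially all blocks are live. For a rectangle $\cA'\times\cB'$, let $A'$ and $B'$ be uniform on its sides. We maintain the following invariant for every dead block $g$:
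\begin{quote}
one of $A'_{T_g}$ and $B'_{T_g}$ is constant, and all $m^2$ bits $Z_{i,j,g}$ are constant on $A'+B'$.
\end{quote}

We stop at a rectangle in two cases. It is a \emph{small leaf} if one of its sides has size less than $2^{k/2}$. Otherwise, it is a \emph{good leaf} if $A'_{T_g}$ and $B'_{T_g}$ both have min-entropy at least $\kappa$ for every live $g$.

In the remaining case, some side takes some value $u$ on some live block $T_g$ with probability more than $2^{-\kappa}$. Choose the side, block and value by a fixed rule. By symmetry, say that the side is $\cA'$. Split it into $\cA_1=\{x\in\cA':x_{T_g}=u\}$ and $\cA_0=\cA'\setminus\cA_1$. We call the step to $\cA_0\times\cB'$ a \emph{miss}. It keeps the same dead blocks.

On $\cA_1\times\cB'$, the seed $S_g$ equals $\Cond(u+B'_{T_g})$, so it depends only on $B'$. Split $\cB'$ according to the value $s$ of this seed. In each resulting rectangle, split both sides according to the values of the $m^2$ linear forms $\ip\cdot{v(s,(i,j,g))}$. This gives at most $2^{\sigma+2m^2}$ rectangles, on each of which all the bits $Z_{i,j,g}$ are constant. We mark $g$ dead in them, and call the step to any one of them a \emph{hit}. We discard empty rectangles and recurse on the rest. The invariant is preserved.

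\medskip
\noindent\emph{Small leaves are rare.} If a side is constant on $K$ blocks, then by Claim~\ref{clm:cover} it has size less than $2^{k/2}$. So a rectangle that is not a small leaf has fewer than $2K$ dead blocks. In particular, every path of the recursion has at most $2K$ hits.

A miss multiplies the size of the rectangle by at most $1-2^{-\kappa}$, so there are at most $2k2^\kappa$ consecutive misses. A leaf is determined by the number of hits leading to it, their outcomes, and the lengths of the runs of misses around them. The number of leaves is therefore at most
\[
(2K+1)\Big((2k2^\kappa+1)\,2^{\sigma+2m^2}\Big)^{2K+1}\le2^{2\kappa(2K+1)}\le2^{0.3k}.
\]
The first inequality holds because $\kappa\ge n^{1/3}$, while $\sigma$ and $m$ are polylogarithmic. Each small leaf has probability less than $2^{-k/2}$. So the small leaves have total probability at most $2^{-k/5}$.

\medskip
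\noindent\emph{Good leaves give oblivious sources.} Fix a good leaf. Conditioned on it, $X$ is distributed as $A'+B'$, with $A'$ and $B'$ independent and of min-entropy at least $k/2$. Call a position $(i,j,g)$ bad if $g$ is dead. The bad bits are constants, and each row has fewer than $2K=N/m^5$ of them.

Let $I$ be a nonempty set of at most $t$ good positions. Pick $\alpha\in I$, and let $g$ be its block. Let $T$ be the union of the blocks of the positions in $I$, so that $|T|\le t\nu\le k/8$. Except with probability $2^{-k/8}+2^{-\kappa/2}$, the value $w$ of $A'_T$ has both of the following properties.
\begin{enumerate}
\item The source $W=(A'\mid A'_T=w)$ has min-entropy at least $k/4$. This follows from Fact~\ref{fact:chain}.
\item The seed $S_g=\Cond(w_{T_g}+B'_{T_g})$ takes each value with probability at most $4\cdot2^{-\sigma}$. This follows from Lemma~\ref{lem:cond}, since $g$ is live.
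\end{enumerate}
Fix such a $w$. All seeds used in $I$ are now functions of $B'$, which is independent of $W$. For each value of $B'$, the parity of the bits in $I$ is a constant plus a linear form in $W$, and its bias is at most $\beta_W(S_g,\alpha)$. Averaging over $B'$, the bias given $w$ is at most
\[
\E_{B'}\beta_W(S_g,\alpha)\le4\E_{y\sim U_\sigma}\beta_W(y,\alpha)\le2^{-t^2-1}.
\]
Adding the probability of the other values of $w$, the parity has bias at most $2^{-t^2}$. Thus $\Reduce(A'+B')$ is an oblivious $(N,m)$-bit-fixing source.
\end{proof}

Our second use of $\BFExt$ now gives an extractor. The next statement is immediate from Theorem~\ref{thm:reduce} and Lemma~\ref{lem:bf}(2).

\begin{theorem}\label{thm:short}
With $k$ and $m$ as in Theorem~\ref{thm:reduce}, the function $\BFExt\circ\Reduce:\zo^n\to\zo^m$ is shallow. On every $(n,k)$-sumset source, its output is within $2^{-m/2}+2^{-k/5}$ of uniform.
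\end{theorem}

\subsection{Extracting almost all the entropy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lext}(1), there is a shallow linear strong $(k,\eps/4)$-extractor $\LExt:\zo^n\times\zo^d\to\zo^M$ with $d=\polylog(n)$. Put $k'=\lfloor k/(2\log^bn)\rfloor$, so that $k-M\ge2k'$.

Apply Theorem~\ref{thm:short} for entropy $k'$, with $a+b+1$ in place of $a$ and with $m=2(d+\lceil\log^bn\rceil+3)$. Let $\Ext_0$ be the first $d$ bits of the resulting extractor. It is shallow, and its error is at most $2^{-d}\eps/4$. Define
\[
\SumExt(x)=\LExt(x,\Ext_0(x)).
\]
This function is shallow, so it has an explicit circuit of size $\poly(n)$ and depth $a+O(1)$. The additive constant depends only on $b$.

Let $X=A+B$ be an $(n,k)$-sumset source, and put $S=\Ext_0(X)$. Fix $y\in\zo^d$, and condition on $\LExt(A,y)$ and $\LExt(B,y)$. This fixes $\LExt(X,y)$ and keeps $A$ and $B$ independent. By Fact~\ref{fact:chain}, both summands keep min-entropy at least $k'$, except with probability $2^{1-k'}$. Hence
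\[
\big|(S,\LExt(X,y))-(U_d,\LExt(X,y))\big|\le2^{-d}\eps/4+2^{1-k'}\le2^{-d}\eps/2 .
\]
Keeping only the outcomes whose first component is $y$, we get
\[
\frac12\sum_w\Big|\Pr[S=y,\ \LExt(X,y)=w]-2^{-d}\Pr[\LExt(X,y)=w]\Big|\le2^{-d}\eps/2 .
\]
Summing over $y$ shows that $\LExt(X,S)$ is $\eps/2$-close to $\LExt(X,U_d)$. The latter is $\eps/4$-close to uniform, because $X$ has min-entropy at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take the same $\LExt$, and take $\Ext_0$ for $(2n,k')$-sumset sources. On input $(x,y)$, compute $s=\Ext_0(x,y)$ and output $(\LExt(x,s),\LExt(y,s))$. This function is shallow.

For a fixed seed $s$, conditioning on $\LExt(X,s)$ and $\LExt(Y,s)$ leaves a $(2n,k')$-sumset source, except with probability $2^{1-k'}$. The previous argument shows that the output is $\eps/2$-close to $(\LExt(X,S'),\LExt(Y,S'))$, where $S'$ is an independent uniform seed. The two halves are independent given $S'$, and $\LExt$ is strong. So this pair is $\eps/2$-close to uniform.
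\end{proof}

\section{Optimality and Applications}\label{sec:opt}

The following limits on $\ac$ are known (see \cite{GVW15,CT15,CL18}). We recall them to show that our parameters are tight. The uniform distribution on a subcube is an affine source, and it is also a product of its two halves.

\begin{proposition}\label{prop:lower}
Let $f:\zo^n\to\zo$ have a circuit of size $\poly(n)$ and constant depth $d$.
\begin{enumerate}
\item $f$ is constant on a subcube that has $\Omega(n/\log^{d-1}n)$ free coordinates in each half of the input.
\item $f$ has bias at least $2^{-\log^{O(d)}n}$ on some subcube of codimension $\log^{O(d)}n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the switching lemma \cite{Has86}, a random restriction that leaves each variable free with a suitable probability $\Omega(1/\log^{d-1}n)$ turns $f$ into a decision tree of depth $O(\log n)$ with high probability. Fixing one path of the tree gives part 1.

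By \cite{LMN93}, half of the Fourier weight of $(-1)^f$ lies on sets of size at most $r=\log^{O(d)}n$. So the coefficient of one such set has absolute value $n^{-O(r)}$ or more. Some fixing of the variables in this set then gives $f$ at least that much bias.
\end{proof}

Thus entropy $n/\log^an$ requires depth at least $a+1$, and the error in Theorems~\ref{thm:main} and~\ref{thm:two} cannot be improved to $2^{-\log^{\omega(1)}n}$.

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
Let $k=\lfloor n/(4\log^an)\rfloor$. Let $f$ be the first output bit of $\SumExt$ for entropy $k$ and error $2^{-\log^{b+1}n}$. Call a set $\cA\times\cB$, taken over some partition of the variables into two parts, \emph{large} if $|\cA|,|\cB|\ge2^k$. The uniform distribution on a large set is an $(n,k)$-sumset source, so $f$ is nearly unbiased on it. It therefore suffices to partition all but a $2^{2-k}$ fraction of the inputs into large sets on which the given program or protocol is constant.

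The protocol partitions the inputs into at most $2^{n/2-4k}$ rectangles. Each rectangle that is not large has measure less than $2^{k-n/2}$. This proves part 2.

For part 1, let $V(u)$ be the set of variables read at a node $u$ or below it. Assume that the start node has $|V(u)|>2k$. (Otherwise, treat the whole cube as one piece below, with any $P$ of size $2k$ that contains all the variables read.) Every input crosses exactly one edge $(u,u')$ with $|V(u)|>2k\ge|V(u')|$. For such an edge, choose a set $P$ of $2k$ variables with $V(u')\subseteq P\subseteq V(u)$ that omits the variable read at $u$.

Since the program is read-once, the inputs crossing this edge form a piece $\cA\times\zo^P$, on which the output depends only on the variables in $P$. Split each piece into two sets $\cA\times\cB$ according to the output. The sets with $|\cB|<2^k$ have total measure at most $2^{1-k}$. There are at most $2^{n-4k+1}$ pieces, so those with $|\cA|<2^k$ have total measure at most $2^{n-4k+1}\cdot2^{3k-n}=2^{1-k}$.
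\end{proof}

\section{Conclusions and Open Problems}\label{sec:conc}

We have shown that $\ac$ extracts from two-source, affine and sumset sources down to entropy $n/\polylog(n)$, with error $2^{-\polylog(n)}$ and almost no entropy loss. The depth needed for entropy $n/\log^an$ is $a+O(1)$ for any fixed error exponent $b$.

Our additive constant is large, and it grows quickly with $b$. The main reason is that each stage of the correlation breaker raises the seed length to a power. It would be interesting to find the true trade-off among depth, entropy and error. For example, what is the smallest depth at which one can extract from two sources of rate $0.01$? Could the depth be $a+O(b)$?

The circuits also have large polynomial size, since they enumerate all the seeds of a sampler and all the masks. We do not know whether nearly linear size is possible in constant depth.

Finally, we have not considered stronger objects, such as non-malleable two-source extractors and directional affine extractors. It is natural to ask whether they can be computed in $\ac$ at rate $1/\polylog(n)$.

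\end{document}
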